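# Enumeration theorems for resilient Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of $k$-resilient Boolean functions of $n$ variables has been known asymptotically only for $k$ below a small unspecified multiple of $n$. We determine it up to a factor $1+o(1)$ for all $k\le(1/2-\varepsilon)n$, where $\varepsilon>0$ is arbitrary. We do the same for correlation-immune functions of order $k$. The answer is the classical Gaussian formula times the exponential of finitely many explicit correction terms. The Gaussian formula alone is correct exactly when the number of constraints is $o(2^{n/2})$, which puts its threshold at $k\approx0.110n$. At $k=n/2$ the logarithm of the count falls from order $2^n$ to $o(2^n)$. The proof combines a cancellation bound for the higher-order terms of a log-likelihood with the reverse Minkowski theorem.

**Key words:** Asymptotic enumeration; Correlation immunity; Growing dimension; Orthogonal array; Resilient function.

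## 1 Introduction

A function $f:\{0,1\}^n\to\{-1,1\}$ is *correlation-immune of order $k$* [Siegenthaler (1984)] if its value at a uniform random point is independent of every set of $k$ coordinates of that point. It is *$k$-resilient* if it is also balanced. Put $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. By Xiao and Massey (1988), correlation immunity means that
$$\sum_x f(x)\chi_S(x)=0\qquad(1\le|S|\le k),\tag{1}$$
and resilience adds the equation for $S=\emptyset$. These functions are used in stream ciphers, and the sets $f^{-1}(1)$ are the simple binary orthogonal arrays of strength $k$.

Let $\mathcal R(n,k)$ and $\mathcal C(n,k)$ count the resilient and the correlation-immune functions. Put $N=2^n$ and $M=\sum_{j\le k}\binom nj$. Treating the sums in (1) as Gaussian suggests the approximations
$$\mathcal R_0=2^N(2/\pi)^{M/2}\,2^{-\frac n2\binom{n-1}k},\qquad \mathcal C_0=(\pi/2)^{1/2}\,2^{n/2-k}\,\mathcal R_0 .$$
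Denisov (1992) proved $\mathcal C\sim\mathcal C_0$ for fixed $k$. Canfield et al. (2010) justified both approximations for $k$ up to a constant multiple of $n/\log n$. The count of orthogonal arrays by Kuperberg, Lovett and Peled (2017) reaches $k\le cn$ for a small unspecified $c$. To our knowledge, no asymptotic formula was known beyond that range, nor was it known where the Gaussian formulas fail. We prove the following.

- For all $k\le(1/2-\varepsilon)n$, both counts have an asymptotic expansion with explicit terms. A number of terms depending only on $\varepsilon$ gives relative error $o(1)$.
- In this range, the Gaussian formulas are correct if and only if $M^2/N\to0$.
- The constant $1/2$ is a phase transition. Below it there are $2^{(1-o(1))N}$ such functions, and above it there are $2^{o(N)}$.

One step of our proof resembles an idea of Yan, Li, Xu, Yang and Zhu (2022), who proved Wilks' theorems in the $\beta$-model. They expand a log-likelihood of growing dimension beyond second order. Its cubic term is too large if bounded summand by summand, so their Lemma 5 bounds the whole sum through its mean and variance.

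The sums in (1) are the sufficient statistics of a similar model, with independent binary responses whose log-odds form a polynomial of degree $k$. The same obstacle arises there, and we use a bound of a similar kind to control every order of the expansion (Lemma 2). A second obstacle has no counterpart in their work: the characteristic function has a very large number of local maxima. We count these by the geometry of numbers (Lemma 1).

### 1.1 Related work

Palmer, Read and Robinson (1992) and Le Bars and Viola (2010) obtained exact counts for $k=1$ and small $n$. Pankov (2019) studied vectorial functions. Our Fourier integral is the one used by Canfield et al. (2010) and Kuperberg, Lovett and Peled (2017). Barvinok and Hartigan (2010) gave a general Gaussian approximation for such counts. Isaev and McKay (2025) counted graph factors by a cumulant series of the same form as ours. There each summand involves two parameters, whereas here it involves all $M$.

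Lemma 1 relies on the reverse Minkowski theorem, conjectured by Dadush and proved by Regev and Stephens-Davidowitz (2024). We verify its hypothesis with the canonical filtration of Stuhler (1976) and Grayson (1984). This use of symmetry is in the spirit of the work of Kudekar et al. (2017) on Reed–Muller codes. We also use Maurey's sampling argument [Pisier (1981)] and signed sums of the kind introduced by Graver and Jurkat (1973).

Sections 2 and 3 treat resilient and correlation-immune functions. Section 4 compares the expansion with exact counts, Section 5 discusses what remains open, and Section 6 contains the proofs.

## 2 Enumeration of resilient functions

Let $\Omega=\{0,1\}^n$, and give $\mathbb R^\Omega$ the standard inner product. For a family $\mathcal S$ of $m$ subsets of $[n]$, let $V$ be the span of $\{\chi_S:S\in\mathcal S\}$. Let $P$ be the orthogonal projection onto $V$, so that
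$$P_{xy}=N^{-1}\sum_{S\in\mathcal S}\chi_S(x)\chi_S(y),\qquad P_{xx}=\rho:=m/N .$$
In this section $\mathcal S=\{S:|S|\le k\}$ and $m=M$.

Write $-\log\cos u=u^2/2+\sum_{j\ge2}a_ju^{2j}$. All $a_j$ are positive, with $a_2=1/12$ and $a_3=1/45$. Let $G$ be a centered Gaussian vector with covariance $P$. Define $c_r$ by the formal identity
$$\sum_{r\ge1}c_rs^r=\log\mathbb E\exp\Big(-\sum_{x\in\Omega}\sum_{j\ge2}a_js^{j-1}G_x^{2j}\Big).\tag{2}$$

Wick's formula makes these terms explicit:
$$c_r=N^{-r}\sum_{v=1}^r\frac{(-1)^v}{v!}\sum_{\substack{j_1,\dots,j_v\ge2\\ \sum(j_i-1)=r}}a_{j_1}\cdots a_{j_v}\sum_\Gamma F_\Gamma .$$
Here $v$ labelled vertices carry $2j_1,\dots,2j_v$ half-edges, and $\Gamma$ runs over the pairings of half-edges that give a connected multigraph. The number $F_\Gamma$ counts the labellings of its edges by members of $\mathcal S$ in which each element of $[n]$ occurs an even number of times at each vertex, loops counting twice. In particular,
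$$c_1=-\frac{m^2}{4N},\qquad c_2=\frac{T-m^3}{12N^2},$$
where $T$ counts the quadruples in $\mathcal S^4$ with empty symmetric difference.

**Theorem 1.** *Fix $\varepsilon\in(0,1/2)$ and an integer $q\ge1$. As $n\to\infty$, uniformly over $1\le k\le(1/2-\varepsilon)n$,*
$$\mathcal R(n,k)=\mathcal R_0\exp\Big\{\sum_{r=1}^qc_r+O\big(N(n\rho)^{q+2}\big)\Big\}.$$

Since $\rho\le e^{-2\varepsilon^2n}$, the error tends to zero for a suitable $q=q(\varepsilon)$. More precisely, let $H$ be the binary entropy function. Then $q$ terms suffice for $k\le\alpha n$, $\alpha<1/2$, whenever $H(\alpha)<(q+1)/(q+2)$. For example,
$$\mathcal R(n,k)\sim\mathcal R_0\,e^{-M^2/(4N)}\qquad(k\le0.173n),$$
and two terms suffice for $k\le0.214n$.

**Corollary 1.** *In the range of Theorem 1, $\mathcal R(n,k)\sim\mathcal R_0$ if and only if $M^2/N\to0$. For $k\sim\alpha n$, the threshold is $\alpha=H^{-1}(1/2)=0.110\ldots$.*

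We outline the proof. Let $\Lambda=V\cap\mathbb Z^\Omega$. Fourier inversion expresses $\mathcal R(n,k)$ as an integral of $\prod_x\cos\pi g(x)$ over $g\in V/\Lambda$. Rounding $g$ to a nearest integer vector $y$ divides this torus into cells indexed by $\mathbb Z^\Omega/\Lambda$.

On the central cell the integrand is log-concave, and its expansion produces the terms $c_r$. The integral over another cell is at most $e^{-\pi^2\mathcal E(y)/2}$ times the central one in absolute value, where
$$\mathcal E(y)=\min\{\|r\|^2:\ r\in y+V,\ \|r\|_\infty\le1/2\}$$
and $\min\emptyset=\infty$. Since $\pi^2/2>4$, the next lemma makes those cells negligible.

**Lemma 1.** *There is $\gamma=\gamma(\varepsilon)>0$ such that, with $E_0=2^{\gamma n/2}$, the following hold for large $n$.*

*(a) Every $y\in\mathbb Z^\Omega\setminus\Lambda$ has $\mathcal E(y)>E_0$.*

*(b) For $E\ge E_0$, at most $e^{4E}$ cosets $y+\Lambda$ have $\mathcal E(y)\le E$.*

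## 3 Enumeration of correlation-immune functions

Now take $\mathcal S=\{S:1\le|S|\le k\}$, so that $m=M-1$. Define $P$, $\rho$ and $c_r$ from this family as above.

**Theorem 2.** *Under the conditions of Theorem 1,*
$$\mathcal C(n,k)=\mathcal C_0\exp\Big\{\sum_{r=1}^qc_r+O\big(N(n\rho)^{q+2}\big)\Big\}.$$
*In particular, $\mathcal C(n,k)\sim\mathcal C_0$ if and only if $M^2/N\to0$.*

The next corollary shows that the constant $1/2$ is a real barrier. Its second half is elementary.

**Corollary 2.** *Let $k/n\to\alpha\in(0,1)$. Both $N^{-1}\log_2\mathcal R(n,k)$ and $N^{-1}\log_2\mathcal C(n,k)$ tend to $1$ if $\alpha<1/2$, and to $0$ if $\alpha>1/2$.*

## 4 Numerical results

The table compares Theorem 1 with the exact counts for $k=1$ cited in Section 1.1. In this case $M=n+1$ and $T=3M^2-2M$. The comparison checks the constants only, and is not used in the proofs.

| $n$ | $\mathcal R(n,1)$ | $\log(\mathcal R/\mathcal R_0)$ | $c_1$ | $c_1+c_2$ |
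|---|---|---|---|---|
| 5 | $807980$ | $-0.2922$ | $-0.2813$ | $-0.2910$ |
| 6 | $9.52591\times10^{13}$ | $-0.1961$ | $-0.1914$ | $-0.1957$ |
| 7 | $2.34780\times10^{31}$ | $-0.1268$ | $-0.1250$ | $-0.1267$ |

## 5 Discussion

Theorems 1 and 2 cover every fixed ratio $k/n$ below the phase transition. They do not describe the window $k=n/2+o(n)$, and they give no asymptotic formula above it.

Functions with a prescribed unbalanced weight, and arrays over larger alphabets, are also not treated. A weight bounded away from balance leads to a complex integrand, for which the convexity arguments of Lemmas 3 and 4 would need a replacement.

## 6 Appendix

Constants may depend on $\varepsilon$ and $q$, and $n$ is large. The norm $\|\cdot\|$ is Euclidean. We write $P^\perp=I-P$ and $x^S=\prod_{i\in S}x_i$.

*Level $j$* is the span of the $\chi_S$ with $|S|=j$. The sum $V_j$ of levels $0,\dots,j$ is the space of polynomials of degree at most $j$. Put $\Lambda_j=V_j\cap\mathbb Z^\Omega$. Möbius inversion gives two facts:

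- The monomials $x^S$ with $|S|\le j$ form a basis of $\Lambda_j$.
- An element of $V_j$ that is integer on the Hamming ball $\{|x|\le j\}$ belongs to $\Lambda_j$.

The level-$|S|$ component of $x^S$ is $(-2)^{-|S|}\chi_S$. So the monomial basis, ordered by degree, has Gram–Schmidt lengths $2^{n/2-|S|}$, and
$$\det\Lambda_k=\prod_{|S|\le k}2^{n/2-|S|}=2^{\frac n2\binom{n-1}k}.\tag{3}$$

We use the following published results.

**(F1)** [Bakry and Émery (1985); Aida and Stroock (1994).] Let $z$ have density proportional to $e^{-\|z\|^2/2-W(z)}$ with $W$ convex. If $h$ is 1-Lipschitz, then $\mathbb P(|h-\mathbb Eh|>t)\le2e^{-t^2/2}$. If $h$ is smooth and $p\ge2$, then $\|h-\mathbb Eh\|_{L^p}\le C\sqrt p\,\big\|\,\|\nabla h\|\,\big\|_{L^p}$.

**(F2)** [Prékopa–Leindler; Prékopa (1973).] If nonnegative functions satisfy $h(\frac{u+v}2)^2\ge h_1(u)h_2(v)$ for all $u,v$, then $(\int h)^2\ge\int h_1\int h_2$.

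**(F3)** [Regev and Stephens-Davidowitz (2024).] If every sublattice of a lattice $L$ of rank $d$ has determinant at least $1$, then $\sum_{y\in L}e^{-\pi t^2\|y\|^2}\le3/2$ for $t=10(\log d+2)$.

**(F4)** [Tropp (2012).] Suppose $\sum_xb_xb_x^\top=I_d$ and $\|b_x\|^2\le\rho'$. Keep each term independently with probability $\delta$. The retained sum is at least $\delta I_d/2$, except with probability at most $de^{-\delta/(8\rho')}$.

### 6.1 Proofs for Theorem 1

The three lemmas of this subsection hold for both choices of $\mathcal S$. Let $\varphi(u)=\cos(\pi u)\mathbf 1_{\{|u|\le1/2\}}$ and
$$Z_y=\int_V\prod_x\varphi\big(g(x)-y(x)\big)\,dg .$$

Consider finitely many random fields in $V$ whose joint density is even and of the form in (F1). Call each of them a *tree field* with one leaf. If $t_1,\dots,t_l$ are tree fields and $l\ge3$ is odd, then $P(t_1\cdots t_l)$ is also a tree field. Here the product is pointwise, and the numbers of leaves add.

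**Lemma 2.** *A tree field $t$ with $\ell$ leaves satisfies $\big\|\max_x|t(x)|\big\|_{L^p}\le C_\ell(p\rho)^{\ell/2}$ for all $p\ge n$.*

The first nontrivial case is the cubic sum $\sum_yP_{xy}g(y)^3$. Bounding its summands separately would lose the factor $\sum_y|P_{xy}|$, for which Cauchy–Schwarz gives only $\sqrt m$. As in Yan et al. (2022), we avoid this loss by bounding the fluctuation of the whole sum.

*Proof.* We use induction on $\ell$. A tree field is an odd function of the input fields, so $\mathbb Et(x)=0$.

The gradient of $t(x)$ is a sum over leaves of vectors $PD_h\cdots PD_1Pe_x$, with $h=0$ if $\ell=1$. The diagonal matrices $D_i$ are products of smaller tree fields, which have $\ell-1$ leaves in total. Since $\|Pe_x\|=\sqrt\rho$, Hölder's inequality and the induction hypothesis bound the $L^p$ norm of the gradient by $C_\ell\sqrt\rho\,(p\rho)^{(\ell-1)/2}$.

Now apply (F1). Taking the maximum over $x$ costs a factor $N^{1/p}\le2$. ∎

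**Lemma 3.** $Z_0=(2/\pi)^{m/2}\exp\big\{\sum_{r\le q}c_r+O(N(n\rho)^{q+2})\big\}$.

*Proof.* Put $U(u)=-\log\cos u-u^2/2$ for $|u|<\pi/2$, and $U=\infty$ otherwise. Rescaling gives $Z_0=(2/\pi)^{m/2}\,\mathbb Ee^{-\sum_xU(G_x)}$. For $0\le s\le1$, define
$$U_s(u)=\sum_{j=2}^{q+1}a_js^{j-1}u^{2j},\qquad \Phi(s)=\log\mathbb Ee^{-\sum_xU_s(G_x)} .$$
Let $\mathbb E_s$ refer to the density on $V$ proportional to $\exp\{-\|g\|^2/2-\sum_xU_s(g(x))\}$. This density is even and of the form in (F1).

*Step 1: truncation.* Under $\mathbb E_1$, (F1) gives $\|g\|_\infty\le C\sqrt{n\rho}$ with probability $1-O(N^{-q-2})$, for a large $C$. On this event $\sum_x(U-U_1)(g(x))=O(N(n\rho)^{q+2})$. Also $U\ge U_1$ everywhere. Hence
$$\log\mathbb Ee^{-\sum_xU(G_x)}=\Phi(1)+O\big(N(n\rho)^{q+2}\big).$$

*Step 2: diagrams.* A *diagram* is a connected multigraph, possibly with loops and unpaired half-edges, in which each vertex $v$ has total degree $2j_v\ge4$. Its *order* is $w=\sum_v(j_v-1)$. To obtain its *value*, assign a point of $\Omega$ to each vertex. Multiply a factor $P_{xy}$ for each edge and a factor $g(x)$ for each unpaired half-edge, and sum over all assignments.

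We claim that, uniformly in $s$,
$$\mathbb E_s(\text{value})=O\big(N(n\rho)^{w+1}\big).\tag{4}$$
Choose a spanning tree. For each edge $e$ outside it, write $P_{xy}=\mathbb EG^e_xG^e_y$, with a new independent copy $G^e$ of $G$. Root the tree at any vertex. The expected value becomes $\sum_x\mathbb E\,t_1(x)\cdots t_l(x)$ for tree fields $t_i$ built from $g$ and the $G^e$. These have $2+\sum_v(2j_v-2)=2w+2$ leaves in total. Lemma 2 and Hölder's inequality give (4).

*Step 3: expansion.* We have
$$\Phi'(s)=-\sum_j(j-1)a_js^{j-2}\,\mathbb E_s\sum_xg(x)^{2j},$$
which is a combination of one-vertex diagrams. For a polynomial $h$, integration by parts gives
$$\mathbb E_s[g(x)h]=\sum_yP_{xy}\,\mathbb E_s\big[\partial_yh-U_s'(g(y))h\big].$$
This joins an unpaired half-edge either to another one or to a new vertex. Apply it as long as some diagram of order at most $q$ has an unpaired half-edge.

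Each step removes two unpaired half-edges or raises the order, so the process stops after boundedly many steps. A diagram of order $w$ carries a constant times $s^{w-1}$. The final diagrams of order at most $q$ do not involve $g$. By (4), $\Phi'(s)$ is therefore a polynomial of degree less than $q$ plus $O(s^qN(n\rho)^{q+2})$.

That polynomial must be the Taylor polynomial of $\Phi'$ at zero, which by (2) is $\sum_{r\le q}rc_rs^{r-1}$. Integration over $[0,1]$ finishes the proof. ∎

**Lemma 4.** $Z_y\le Z_0\,e^{-\pi^2\mathcal E(y)/2}$ *for every $y\in\mathbb Z^\Omega$.*

*Proof.* Let $g,g'\in V$ be such that $g+y$ and $g'-y$ have sup norm at most $1/2$. Put $u=(g+g')/2$ and $d=(g-g')/2+y$. Then $d\in y+V$ and $\|d\|_\infty\le1/2$, so $\|d\|^2\ge\mathcal E(y)$. At each point of $\Omega$,
$$\cos\pi(u+d)\cos\pi(u-d)=\cos^2\pi u-\sin^2\pi d\le\cos^2\pi u\,\cos^2\pi d\le e^{-\pi^2d^2}\cos^2\pi u .$$
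Multiplying over $\Omega$ and applying (F2) gives $Z_yZ_{-y}\le e^{-\pi^2\mathcal E(y)}Z_0^2$. Finally, $Z_y=Z_{-y}$. ∎

*Proof of Theorem 1.* Every $\eta\in\Lambda$ has an even sum, because $k<n$. So for each $f\in\{-1,1\}^\Omega$, the map $g\mapsto e^{i\pi\langle f,g\rangle}$ is a character of $V/\Lambda$. It is trivial exactly when $f\perp V$. Integrating and summing over $f$ gives
$$\mathcal R(n,k)=\frac{2^N}{\det\Lambda}\int_{V/\Lambda}\prod_x\cos\pi g(x)\,dg=\frac{2^N}{\det\Lambda}\sum_{y\in\mathbb Z^\Omega/\Lambda}(-1)^{\sum_xy(x)}Z_y .\tag{5}$$
By Lemmas 1 and 4,
$$\sum_{y\ne0}\frac{Z_y}{Z_0}\le\sum_{E\ge\lfloor E_0\rfloor}e^{4(E+1)-\pi^2E/2}=O(e^{-E_0/2}),$$
where $E$ runs over integers. This is smaller than $N(n\rho)^{q+2}$. Lemma 3 and (3) now give the theorem. ∎

### 6.2 Proofs for Theorem 2 and the corollaries

*Proof of Theorem 2.* Let $V^\circ$ and $\Lambda^\circ$ consist of the elements of $V_k$ and $\Lambda_k$ with sum zero. Define $\mathcal E^\circ$ using $V^\circ$. Identity (5) holds for $\mathcal C(n,k)$ with these replacements. The sums of elements of $\Lambda_k$ form the group $2^{n-k}\mathbb Z$, so $\det\Lambda^\circ=2^{k-n/2}\det\Lambda_k$.

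We have $\mathcal E^\circ(y)\ge\mathcal E(y)$ and $\mathcal E^\circ(y)\ge(\sum_xy(x))^2/N$. The second inequality gives $\mathcal E^\circ\ge2^{n-2k}\ge2^{2\varepsilon n}$ on $\Lambda_k\setminus\Lambda^\circ$. It also shows that each coset of $\Lambda_k$ contains at most $1+2\sqrt E$ cosets of $\Lambda^\circ$ with $\mathcal E^\circ\le E$.

By Lemma 1, whose proof takes $\gamma<\varepsilon$, the noncentral cells again have relative contribution $O(e^{-E_0/2})$. Lemma 3 completes the expansion. The last assertion follows as in Corollary 1. ∎

*Proof of Corollaries 1 and 2.* With $q=1$, the exponent in either theorem is $-\frac{m^2}{4N}\{1+O(n^3\rho)\}$. This gives Corollary 1 and the case $\alpha<1/2$ of Corollary 2.

If $f$ is correlation-immune with mean $\bar f$, then $\chi_{[n]}(f-\bar f)$ has degree at most $n-k-1$. So $f$ is determined by $\bar f$ and its values on the ball of radius $n-k-1$. For $\alpha>1/2$ this ball has $o(N)$ points. The function $\chi_{[n]}$ shows that both counts are positive. ∎

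### 6.3 Proof of Lemma 1

Here $V=V_k$ and $\Lambda=\Lambda_k$. Put $k'=\lfloor(1/2-\varepsilon/2)n\rfloor$.

Call a lattice *$\tau$-sparse* if each of its sublattices of rank $d$ has determinant at least $\tau^d$. If a primitive sublattice and the projection orthogonal to it are both $\tau$-sparse, then so is the whole lattice. Indeed, the determinant of any sublattice is at least that of its intersection with the first times that of its image in the second.

Thus orthogonal sums of $\tau$-sparse lattices are $\tau$-sparse, and so is any lattice whose Gram–Schmidt lengths are at least $\tau$. For a $\tau$-sparse lattice $L$ of rank $O(N)$, (F3) gives
$$\#\{y\in L:\|y\|^2\le E\}\le\exp(n^3E/\tau^2)\qquad(E\ge0).\tag{6}$$
To see this, start from the bound $\frac32\exp(Cn^2E/\tau^2)$. If it is below $2$, the count is $1$. Otherwise the factor $3/2$ is absorbed in the exponent.

**Lemma 5.** *The lattice $L=P^\perp\mathbb Z^\Omega$ is $\frac12$-sparse.*

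*Proof.* *Step 1: symmetry.* Minimize $2^{\operatorname{rank}L'}\det L'$ over the sublattices $L'$ of $L$, including the zero lattice. Minimizers are primitive. They are closed under sums, by the standard inequality
$$\det(L_1\cap L_2)\det(L_1+L_2)\le\det L_1\det L_2$$
[Stuhler (1976); Grayson (1984)]. So there is a unique largest minimizer $L^*$.

This lattice is invariant under translations of the cube and permutations of coordinates. Its span is therefore a sum of levels. It suffices to prove $\det L^*\ge2^{-\operatorname{rank}L^*}$.

The preimage of $L^*$ in $\mathbb Z^\Omega$ has determinant at least $1$. Hence $\det L^*\ge1/\det\Lambda\ge2^{-nM/2}$, and we are done if $\operatorname{rank}L^*\ge nM/2$.

Otherwise, every level of $L^*$ is at most $k'$ or at least $n-k'$, since the levels in between have dimension exponentially larger than $M$. Adjoin the levels of $L^*$ to $V$ one at a time: first the low ones in increasing order, then the high ones in decreasing order. At each stage, project the integer points of the current space onto the new level. The product of the determinants of these projections is $\det L^*$. We show that each is at least $1$.

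*Step 2: low levels.* At a level $j\le k'$, the integer points lie in $\Lambda_j$. Their projections lie in the lattice generated by the orthogonal vectors $2^{-j}\chi_S$, $|S|=j$. These have length $2^{n/2-j}\ge1$.

*Step 3: high levels.* At a level $n-j$ with $j\le k'$, an integer point has the form
$$y=a+\sum_{|S|\le j}\beta_S\,\chi_{[n]\setminus S},\qquad a\in V_{k'} .$$
The coefficient of each monomial $x^B$ in $y$ is an integer. Consequently
$$\psi(B):=\sum_{S\cap B=\emptyset}\beta_S\in2^{-|B|}\mathbb Z\qquad(|B|>k').$$

Fix $S$ with $|S|=j$. Read $1,\dots,n$ as a word, with an opening bracket at each element of $S$ and a closing bracket elsewhere. Bracket matching pairs all but $t(S)$ elements of $S$ with larger elements outside $S$. Exactly $\binom n{j-t}$ of the $j$-sets have $t(S)\ge t$ [Greene and Kleitman (1976)]. These numbers decay geometrically in $t$, so the average of $t(S)$ is $O(1)$.

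Choose $B_0$ of size $k'+1-j+t(S)$, disjoint from $S$ and its partners. This is possible because $j+k'+1\le n$. Let $B$ range over the sets consisting of $B_0$, one element of each matched pair, and any subset of the unmatched elements of $S$. Then $k'+1\le|B|\le k'+1+t(S)$.

In $\sum_B(-1)^{|B\cap S|}\psi(B)$, a coefficient $\beta_{S'}$ survives only if $S'$ contains all unmatched elements of $S$ and exactly one element of each pair. As $|S'|\le j$, this gives
$$\beta_S+\sum_{S'}\pm\beta_{S'}\in2^{-k'-1-t(S)}\mathbb Z,$$
where each $S'$ is a $j$-set whose element sum exceeds that of $S$.

These conditions are triangular with unit diagonal. Since $\|\chi_S\|=2^{n/2}$, the projected lattice has determinant at least
$$\prod_{|S|=j}2^{n/2-k'-1-t(S)}\ge1 .\qquad∎$$

Lemma 5 and (6) give only $\exp(4n^3E)$ cosets with $\|P^\perp y\|^2\le E$, which is far too many. The next lemma improves this by inspecting $y$ on a small fraction of the subcubes. Set
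$$J=\lceil4/\varepsilon\rceil,\qquad\gamma=\frac{\varepsilon^2}{10J},\qquad\delta=2^{-\gamma n},\qquad K=2^{\varepsilon^2n/5}.$$
Then $E_0=\delta^{-1/2}$. The quantities $K^2\rho$ and $KE_0\rho$ are exponentially small, and $K2^{-\varepsilon n}\le\delta$.

**Lemma 6.** *For each $E>0$ there is a set $\mathcal Y\subset\mathbb Z^\Omega$ with $|\mathcal Y|\le Ne^{E/E_0}$ and the following property. Every $y\in\mathbb Z^\Omega$ with $\|P^\perp y\|^2\le E$ is congruent modulo $\Lambda$ to some $y_0+z$, with $y_0\in\mathcal Y$, $z\in\mathbb Z^\Omega$ and $\|z\|^2\le KE$. If $E\le E_0$, one may take $\mathcal Y=\{0\}$.*

*Proof.* *Step 1: a small test set.* Split $[n]$ into blocks $I_1,\dots,I_J$ of sizes $b_i=n/J+O(1)$. Put $d_i=\lfloor(1/2-\varepsilon/2)b_i\rfloor$. Then $k+b_i\le k'$, and every set of size at most $k'$ meets some $I_i$ in at most $d_i$ elements.

The ball of radius $d_i$ in $\{0,1\}^{I_i}$ has density at most $e^{-\varepsilon^2b_i/2}$, which is exponentially smaller than $\delta$. Add to it a random set of density $\delta$. By (F4), we obtain $A_i\subset\{0,1\}^{I_i}$ of density at most $3\delta$, containing that ball, such that
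$$\sum_{u\in A_i}w(u)^2\ge\frac\delta2\sum_uw(u)^2\qquad\text{whenever }\deg w\le d_i .$$
Let $A$ be the set of $x\in\Omega$ with $x_{I_i}\in A_i$ for some $i$. It contains the ball of radius $k'$.

*Step 2: $A$ controls norms.* We claim that
$$\|w\|^2\le\frac K{16}\,\|w\mathbf 1_A\|^2\qquad(w\in V_{k'}).\tag{7}$$
Let $\Pi_i$ act on the variables in $I_i$ by least-squares fitting on $A_i$ with a polynomial of degree at most $d_i$. These operators commute, and $\|\Pi_iw\|^2\le(2/\delta)\|w\mathbf 1_A\|^2$ for every $w$.

Each monomial of degree at most $k'$ is fixed by some $\Pi_i$. So $\prod_i(I-\Pi_i)$ vanishes on $V_{k'}$, and there
$$w=\sum_i\Big(\prod_{j<i}(I-\Pi_j)\Big)\Pi_iw .$$
Thus $\|w\|^2=O(\delta^{-J})\|w\mathbf 1_A\|^2$. Since $K=\delta^{-2J}$, this proves (7).

*Step 3: gluing.* Write $z(u,\cdot)$ for the restriction of $z$ to the subcube $x_{I_i}=u$. Suppose $z\in\mathbb Z^\Omega$ and $\deg z(u,\cdot)\le k$ for all $i$ and all $u\in A_i$. We claim that $z$ agrees on $A$ with some $\eta\in\Lambda_{k'}$.

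In block $i$, choose monomials greedily, in order of increasing degree, whose restrictions form a basis of $\mathbb R^{A_i}$. Let $\Theta_i$ be interpolation on $A_i$ by these monomials. These operators commute and never raise the degree. Moreover, $\deg\Theta_iz\le b_i+k\le k'$. Hence
$$\eta=z-\prod_i(I-\Theta_i)z=\sum_i\Big(\prod_{j<i}(I-\Theta_j)\Big)\Theta_iz$$
lies in $V_{k'}$ and agrees with $z$ on $A$. It belongs to $\Lambda_{k'}$ because $A$ contains the ball of radius $k'$.

Steps 2 and 3 also hold for every translate of $A$, since $V_j$ and $\Lambda_j$ are translation invariant.

*Step 4: labels.* Let $r=P^\perp y$ with $\|r\|^2\le E$. By averaging, some $v\in\Omega$ satisfies
$$\sum_i\sum_{u\in A_i+v_{I_i}}\|r(u,\cdot)\|^2\le3J\delta E .$$
Label $y$ by $v$ and by the classes of these restrictions $y(u,\cdot)$ modulo integer polynomials of degree at most $k$.

Each $y(u,\cdot)$ is within $\|r(u,\cdot)\|$ of a real polynomial of degree at most $k$. Lemma 5 applies to each subcube with $\varepsilon/2$ in place of $\varepsilon$. By (6) for the orthogonal sum of the resulting lattices, each $v$ occurs in at most
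$$\exp(12Jn^3\delta E)\le e^{E/(2E_0)}$$
labels.

Let $y$ and $y'$ have the same label. Apply Step 3 to $z=y-y'$ on $A+v$, obtaining $\eta$. The polynomial $w=Pz-\eta\in V_{k'}$ equals $-P^\perp z$ on $A+v$. So (7) gives $\|w\|^2\le KE/4$. It follows that
$$\|z-\eta\|^2\le KE,\qquad\|P^\perp\eta\|^2\le KE .$$

The lattice $P^\perp\Lambda_{k'}$ has Gram–Schmidt lengths at least $2^{\varepsilon n/2}$. By (6), $\eta$ lies in one of at most $\exp(n^3\delta E)\le e^{E/(2E_0)}$ cosets of $\Lambda$. Let $\mathcal Y$ consist of the sums $y'+\eta$, with one $y'$ for each label and one $\eta$ for each of these cosets.

If $E\le E_0$, both exponential bounds are less than $2$. Then all classes in the label of $y$ are zero, so we may take $y'=0$, and the resulting $\eta$ lies in $\Lambda$. ∎

*Proof of Lemma 1 (a).* Suppose $\mathcal E(y)\le E_0$, with minimizer $r$. Then $\|P^\perp y\|^2\le E_0$. By Lemma 6, we may change $y$ by an element of $\Lambda$ so that $\|y\|_1\le\|y\|^2\le KE_0$.

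Since $|P_{xx'}|\le\rho$ for all $x,x'$, the vector $y-r=Py-Pr$ has sup norm at most $\rho KE_0+\sqrt{\rho E_0}<1/2$. Hence $\|y\|_\infty<1$, and $y=0$. ∎

*Proof of Lemma 1 (b).* Finite values of $\mathcal E$ are at most $N/4$, so we may assume $E\le N$. Let $\mathcal E(y)\le E$. By Lemma 6, we may take $y=y_0+z$ with $y_0\in\mathcal Y$ and $\|z\|_1\le KE$.

*Step 1: a point near $y$.* For $g\in V$, put $r=y-g$ and $\sigma=\operatorname{sign}(r)(|r|-1/2)_+$. Choose $g$ to minimize $\|r\|^2+n^2\|\sigma\|^2$. The minimum is at most $E$. So $\sigma$ has at most $4E$ nonzero entries, and $\|\sigma\|_1\le2E/n$. Stationarity gives $P(r+n^2\sigma)=0$, and therefore
$$g=Py_0+P\xi,\qquad\xi=z+n^2\sigma,\qquad\|\xi\|_1\le2KE .$$

*Step 2: a short list.* We apply Maurey's argument. The vector $P\xi$ is the mean of a random vector with values in $\{0\}\cup\{\pm2KE\,Pe_x:x\in\Omega\}$. The average of $h=\lceil E/n^2\rceil$ independent copies has mean squared error at most $4K^2E^2\rho/h\le E/n^2$.

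Hence $\|g-g_0\|^2\le E/n^2$ for some $g_0$ in a list that does not depend on $y$. The list has at most $|\mathcal Y|(2N+1)^h=e^{o(E)}$ members.

*Step 3: recovering $y$.* Fix $g_0$. Call $x$ exceptional if $|g(x)-g_0(x)|>0.01$ or $|\sigma(x)|>0.01$. There are $O(E/n^2)$ such points, and $\|y-g_0\|\le(1+1/n)\sqrt E$. So their positions and the values of $y$ on them can be chosen in $e^{O(E/n)}$ ways.

At every other point, $|y(x)-g_0(x)|\le0.52$. This determines $y(x)$ unless $g_0(x)$ is at distance at least $0.48$ from $\mathbb Z$, in which case there are at most two choices. The number of points of this last kind is at most $\|y-g_0\|^2/0.48^2\le4.4E$.

In total there are at most $2^{4.4E}e^{o(E)}\le e^{4E}$ cosets. ∎

## References

Aida, S. and Stroock, D. (1994). Moment estimates derived from Poincaré and logarithmic Sobolev inequalities. *Math. Res. Lett.* 1.

Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. *Séminaire de Probabilités XIX*.

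Barvinok, A. and Hartigan, J. A. (2010). Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. *Adv. Appl. Math.* 45.

Canfield, E. R., Gao, Z., Greenhill, C., McKay, B. D. and Robinson, R. W. (2010). Asymptotic enumeration of correlation-immune Boolean functions. *Cryptogr. Commun.* 2.

Denisov, O. V. (1992). An asymptotic formula for the number of correlation-immune of order $k$ Boolean functions. *Discrete Math. Appl.* 2.

Graver, J. E. and Jurkat, W. B. (1973). The module structure of integral designs. *J. Combin. Theory A* 15.

Grayson, D. R. (1984). Reduction theory using semistability. *Comment. Math. Helv.* 59.

Greene, C. and Kleitman, D. J. (1976). Strong versions of Sperner's theorem. *J. Combin. Theory A* 20.

Isaev, M. and McKay, B. D. (2025). Asymptotic enumeration of graph factors by cumulant expansion. arXiv:2508.18731.

Kudekar, S., Kumar, S., Mondelli, M., Pfister, H. D., Şaşoğlu, E. and Urbanke, R. (2017). Reed–Muller codes achieve capacity on erasure channels. *IEEE Trans. Inform. Theory* 63.

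Kuperberg, G., Lovett, S. and Peled, R. (2017). Probabilistic existence of regular combinatorial structures. *Geom. Funct. Anal.* 27.

Le Bars, J.-M. and Viola, A. (2010). Equivalence classes of Boolean functions for first-order correlation. *IEEE Trans. Inform. Theory* 56.

Palmer, E. M., Read, R. C. and Robinson, R. W. (1992). Balancing the $n$-cube: a census of colorings. *J. Algebraic Combin.* 1.

Pankov, K. N. (2019). Improved asymptotic estimates for the numbers of correlation-immune and $k$-resilient vectorial Boolean functions. *Discrete Math. Appl.* 29.

Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–81*.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

Regev, O. and Stephens-Davidowitz, N. (2024). A reverse Minkowski theorem. *Ann. of Math.* 199.

Siegenthaler, T. (1984). Correlation-immunity of nonlinear combining functions for cryptographic applications. *IEEE Trans. Inform. Theory* 30.

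Stuhler, U. (1976). Eine Bemerkung zur Reduktionstheorie quadratischer Formen. *Arch. Math.* 27.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Xiao, G.-Z. and Massey, J. L. (1988). A spectral characterization of correlation-immune combining functions. *IEEE Trans. Inform. Theory* 34.

Yan, T., Li, Y., Xu, J., Yang, Y. and Zhu, J. (2022). Wilks' theorems in the $\beta$-model. arXiv:2211.10055.
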